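# A determinant-free proof of the Dong–Ge formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Ge counted the spanning trees of $K_{m,n}$ that contain a given spanning forest. The shortest previous proof of their formula rests on the matrix-tree theorem and the matrix determinant lemma. We give a direct count that takes under a page and uses no outside result: root each component of the forest, attach the roots on one side, and then attach the roots on the other. The same argument gives the bijective proof that Dong and Ge asked for.

## 1. Introduction

Let $K_{m,n}$ have sides $X$ and $Y$, with $|X|=m\ge1$ and $|Y|=n\ge1$. Let $F$ be a spanning forest with components $T_1,\dots,T_k$. For $i\in[k]=\{1,\dots,k\}$ put
$$
m_i=|X\cap V(T_i)|,\qquad n_i=|Y\cap V(T_i)|,\qquad d_i=m_in+n_im .
$$
Let $\mathcal T_F$ be the set of spanning trees of $K_{m,n}$ that contain $F$, and let $\tau_F=|\mathcal T_F|$.

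**Theorem 1 (Dong and Ge [2]).** *For every spanning forest $F$ of $K_{m,n}$,*
$$
\tau_F=\frac1{mn}\Bigl(\prod_{i=1}^k d_i\Bigr)\Bigl(1-\sum_{i=1}^k\frac{m_in_i}{d_i}\Bigr).
$$

This is the bipartite analogue of Moon's formula for complete graphs [8].

### Previous proofs

The original proof uses inclusion–exclusion and a long polynomial identity. Simpler proofs were given by Li, Chen and Yan [6], using the mesh–star transformation, and by Li and Yan [7], using a variant of the Teufl–Wagner formula. Ge [3] then found a much shorter proof by linear algebra, and Wang and Ge [11] extended that method to complete multipartite graphs. Our description of [3, 6, 7] relies on the account in [11].

Ge's proof is the simplest earlier one we know of. It uses a lemma of Klee and Stamps [5]: if a graph $G$ has Laplacian $L$ and $\tau(G)$ spanning trees, then
$$
\det(L+\mathbf u\mathbf v^{\mathsf T})=\Bigl(\sum_i u_i\Bigr)\Bigl(\sum_i v_i\Bigr)\tau(G).
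$$
The Laplacian of the multigraph $K_{m,n}/F$ is a diagonal matrix minus two rank-one matrices. One of them can be cancelled by $\mathbf u\mathbf v^{\mathsf T}$, and the matrix determinant lemma evaluates what remains. This calculation is brief because the counting is done by the matrix-tree theorem, from which the Klee–Stamps lemma is derived. A self-contained proof along this route must also prove that theorem and the matrix determinant lemma.

### What is new

Section 2 proves Theorem 1 in full from the definition of a rooted tree. The simplification is that the general machinery is removed altogether: there are no matrices, electrical networks, inclusion–exclusion or quoted theorems. The only algebra is the identity $a(a+t)+(s-a-t)a=as$ and the expansion of $\prod_i(m_in+n_im)$.

The key observation is that, once the components of $F$ are rooted, the count splits into two stages, and the number of choices in the second stage does not depend on the outcome of the first.

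Section 3 is not needed for Theorem 1. It turns the count into an explicit bijection, which answers Problem 1 of [2]. We know of no earlier solution to that problem.

The lemma below is classical, being a weighted form of Cayley's formula for forests [1]. We include its short proof. Counting trees by attaching the roots of a rooted forest is familiar from Pitman's proof of Cayley's formula [9].

## 2. The proof

In a *rooted forest* each tree has a root, and every other vertex points to its *parent*, its neighbour on the path to the root. If we give some of the roots parents without creating a directed cycle (of any length, including 1 and 2), we again have a rooted forest.

**Lemma.** *In a rooted forest, mark $q\ge 0$ of the trees. Let $S$ be a set of $s\ge1$ vertices, of which $a$ lie in unmarked trees. Then there are exactly $a\,s^{q-1}$ ways to give the root of every marked tree a parent in $S$ without creating a cycle.*

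*Proof.* If $q=0$, then $a=s$ and there is one way. Otherwise take a marked tree, with $t$ vertices in $S$ say, and attach its root first. It is absorbed into another tree, and $q-1$ marked trees remain. The $a$ choices of parent in unmarked trees change $a$ to $a+t$. The $s-a-t$ choices in other marked trees leave $a$ unchanged. By induction on $q$, the total is
$$
\bigl(a(a+t)+(s-a-t)a\bigr)s^{q-2}=a\,s^{q-1}.\qquad\square
$$

**Proof of Theorem 1.** There are $m\tau_F$ spanning trees that contain $F$ and are rooted at a vertex of $X$. Each induces a root $r_i$ in every $T_i$, namely the vertex of $T_i$ nearest to the root of the whole tree.

Fix $r_1,\dots,r_k$, and put $B=\{i:r_i\in Y\}$, $q=|B|$ and $p=k-q$. The rooted trees that induce these roots arise, once each, by adding edges to $F$ in the following two steps without creating a cycle.

*Step 1. Give each of the $q$ roots in $Y$ a parent in $X$.* By the lemma with $S=X$, the number of ways is
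$$
\Bigl(m-\sum_{i\in B}m_i\Bigr)m^{q-1}.
$$
This is zero if $p=0$. Otherwise we now have a forest of $p$ trees, all rooted in $X$.

*Step 2. Keep one of these $p$ roots, and give each of the others a parent in $Y$.* If the tree of the kept root has $a$ vertices in $Y$, the lemma with $S=Y$ gives $a\,n^{p-2}$ ways. The values of $a$ for the $p$ trees add up to $n$. So there are $n^{p-1}$ ways in all, whatever happened in Step 1.

A given set $B$ arises from $\prod_{j\notin B}m_j\prod_{j\in B}n_j$ choices of the roots. Summing over $B$ and multiplying by $n$, we get
$$
mn\,\tau_F=\sum_{B\subseteq[k]}w(B)\Bigl(1-\sum_{i\in B}\frac{m_i}{m}\Bigr),
\qquad\text{where}\quad
w(B)=\prod_{j\notin B}(m_jn)\prod_{j\in B}(n_jm).
$$
The numbers $w(B)$ are the terms in the expansion of $D=\prod_j(m_jn+n_jm)$. Hence they sum to $D$, and those with $i\in B$ sum to $D\,n_im/d_i$. Therefore
$$
mn\,\tau_F=D\Bigl(1-\sum_{i=1}^k\frac{m_in_i}{d_i}\Bigr).\qquad\blacksquare
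$$

**Remark.** The proof explains the last factor of the formula. Root the components independently, choosing each root with probability proportional to its degree in $K_{m,n}$. Then $B$ has probability $w(B)/D$. So $1-\sum_i m_in_i/d_i$ is the probability that a uniformly random vertex of $X$ has its root in $X$.

## 3. A bijection

With denominators cleared, Theorem 1 reads
$$
\prod_{j=1}^k d_j=mn\,\tau_F+\sum_{i=1}^k m_in_i\prod_{j\ne i}d_j. \tag{1}
$$
We prove (1) bijectively by recording each of the two steps with Prüfer's code [10]. For edgeless $F$, codes of this kind are well known; see [4].

Write $X_i=X\cap V(T_i)$ and $Y_i=Y\cap V(T_i)$. For $I\subseteq[k]$, a *code on $I$* consists of:

- a root $r_j\in V(T_j)$ for each $j\in I$;
- a word $u$ over $X$, whose length is the number of these roots in $Y$;
- a word $v$ over $Y$, whose length is the number of these roots in $X$.

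Let $\mathcal C_I$ be the set of codes on $I$. Handing out the letters to the roots on the opposite side, in order of index, identifies $\mathcal C_I$ with
$$
\prod_{j\in I}\bigl((X_j\times Y)\cup(Y_j\times X)\bigr).
$$
Thus $|\mathcal C_I|=\prod_{j\in I}d_j$.

**Theorem 2.** *There is an explicit bijection*
$$
\mathcal C_{[k]}\ \longleftrightarrow\ (\mathcal T_F\times X\times Y)\ \sqcup\ \bigsqcup_{i=1}^k\bigl(X_i\times Y_i\times\mathcal C_{[k]\setminus\{i\}}\bigr).
$$

*Proof.* Fix a linear order on the vertices. We first show that, for $q\ge1$, the assignments counted in the lemma correspond to the words $c_1\cdots c_q$ over $S$ whose last letter lies in an unmarked tree. Here "tree" means a tree of the forest before any attachment, and a "marked root" is the root of a marked tree.

Given an assignment, list the marked roots as $\rho_1,\dots,\rho_q$. At each stage, take the least unlisted marked root whose tree contains no parent of an unlisted marked root. One exists, since otherwise there would be a cycle. Let $c_j$ be the parent of $\rho_j$. Then:

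> $(*)$ $\rho_j$ is the least marked root, other than $\rho_1,\dots,\rho_{j-1}$, whose tree contains none of $c_j,\dots,c_q$.

In particular, $c_q$ lies in an unmarked tree.

Conversely, take any word whose last letter $c_q$ lies in an unmarked tree. Rule $(*)$ defines $\rho_1,\dots,\rho_q$, because at stage $j$ there are $q-j+1$ candidates and at most $q-j$ of them are excluded. Give $\rho_j$ the parent $c_j$. This creates no cycle, since $c_j$ lies either in an unmarked tree or in the tree of some $\rho_l$ with $l>j$. By $(*)$, the two constructions are mutually inverse. For $q=0$ we use the empty word.

Now take $(T,x,y)\in\mathcal T_F\times X\times Y$. Root $T$ at $x$, and let $r_1,\dots,r_k$ be the induced roots. Let $u$ be the word of Step 1, and let $v$ be the word of Step 2 followed by $y$.

For each outcome of Step 1, the words of Step 2 run through $Y^{p-1}$ exactly once. This is clear for $p=1$. For $p\ge2$, the last letter identifies the unmarked tree and hence $x$, and the correspondence above then applies. So the triples $(T,x,y)$ correspond bijectively to the codes in which $u$ is empty or ends in a component rooted in $X$. (Either condition forces $p\ge1$.)

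In every other code, the last letter of $u$ lies in $X_i$ for a unique $i$, and $r_i\in Y_i$. Removing this letter and this root leaves an arbitrary code on $[k]\setminus\{i\}$. These codes therefore correspond bijectively to $\bigsqcup_i\bigl(X_i\times Y_i\times\mathcal C_{[k]\setminus\{i\}}\bigr)$. $\blacksquare$

**Weighted version.** Give each vertex a real weight, and give $T\in\mathcal T_F$ the product of the weights of both ends of all its edges outside $F$. The roots and letters in the code of $(T,x,y)$ are exactly these ends together with $x$ and $y$, counted with multiplicity. Hence (1) remains true when $\tau_F,m_i,n_i,m,n$ denote the total weights of $\mathcal T_F,X_i,Y_i,X,Y$.

In particular, let $F$ be a perfect matching of $K_{k,k}$ whose $i$th edge has ends of weights $x_i$ and $y_i$. We recover the weighted theorem of [2], which evaluates the spanning tree sum of $K_k$ with edge weights $x_iy_j+x_jy_i$.
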